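# A short proof of the Ext-orthogonality of Springer representations of GL(n)

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a self-contained proof of Kato's theorem on graded modules over $\mathbb C\mathfrak S_n\ltimes\mathbb C[x_1,\dots,x_n]$. The standard modules are free over their endomorphism rings, which are polynomial rings. They are Ext-orthogonal to the duals of the Springer representations, and they filter the projectives with BGG reciprocity. The proof rests on one factorization of a $2\times2$ matrix and a dimension count. It uses only textbook facts about symmetric groups and homological algebra.

## 1. Introduction

### The theorem

Let $W=\mathfrak S_n$, $R=\mathbb C[x_1,\dots,x_n]$ and $A=\mathbb CW\ltimes R$, graded by $\deg W=0$ and $\deg x_a=1$. Let $\dagger$ be the anti-involution of $A$ that fixes each $x_a$ and inverts the elements of $W$. It makes the graded dual $N^*$ of a graded left module $N$ into a left module. We write $\hom$, $\operatorname{end}$ and $\operatorname{ext}$ for the graded spaces obtained by summing over all grading shifts.

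For a partition $\lambda$ of $n$, let $L_\lambda=\mathbb CWe_\lambda$ be the corresponding irreducible representation, with $L_{(n)}$ trivial. We take the idempotent $e_\lambda$ to be a diagonal matrix unit in a real orthogonal form of $L_\lambda$, so that $e_\lambda^\dagger=e_\lambda$. Put $P_\lambda=Ae_\lambda$, and let $[N:L_\lambda]_q$ be the graded dimension of $e_\lambda N=\hom_A(P_\lambda,N)$. With $\le$ the dominance order, define

$$
\widetilde K_\lambda=P_\lambda\Big/\sum_{\mu\not\ge\lambda,\ f\in\hom_A(P_\mu,P_\lambda)}\operatorname{im}f,
\qquad
K_\lambda=\widetilde K_\lambda\Big/\sum_{f\in\hom_A(P_\lambda,\widetilde K_\lambda)_{>0}}\operatorname{im}f .
$$

There are surjections $P_\lambda\to\widetilde K_\lambda\to K_\lambda\to L_\lambda$, and only $L_\mu$ with $\mu\ge\lambda$ occur in $\widetilde K_\lambda$. Let $\lambda'$ be the conjugate partition, let $m_j=\lambda'_j-\lambda'_{j+1}$ be the number of parts of $\lambda$ equal to $j$, and put $d_\lambda=n!/\prod_i\lambda_i!$.

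**Theorem** (Kato [K3, Theorem 2.3]). *Let $\lambda,\mu$ be partitions of $n$.*

1. *The ring $B=\operatorname{end}_A(\widetilde K_\lambda)$ is a polynomial ring, with homogeneous generators of degrees $1,\dots,m_j$ for each $j\geq 1$.*
2. *The module $\widetilde K_\lambda$ is free of rank $d_\lambda$ over $B$, and $K_\lambda\cong (B/B_{>0})\otimes_B\widetilde K_\lambda$.*
3. *The space $\operatorname{ext}^i_A(\widetilde K_\lambda,K_\mu^*)$ is $\mathbb C$ if $i=0$ and $\lambda=\mu$, and is zero otherwise.*
4. *The module $P_\lambda$ has a finite filtration by grading shifts of the modules $\widetilde K_\mu$, with graded multiplicities $(P_\lambda:\widetilde K_\mu)_q=[K_\mu:L_\lambda]_q$.*

Up to conventions, $K_\lambda$ is the total cohomology of a Springer fibre [K1, K2]. That identification is not part of the theorem, and we do not use it.

### Previous proofs

I know of the following proofs; compare [K3, Remark 2.4].

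* **Geometry.** Kato's original proof [K1, K2] uses the Springer correspondence and applies to all Weyl groups. For $\mathfrak S_n$, the theorem also follows from Haiman's work on Hilbert schemes, beginning with [H].
* **Cells.** One can combine Xi's description of the two-sided cells in affine type A [X] with the theories of Koenig–Xi [KX] and Kleshchev [Kl].
* **Current algebras.** Bennett, Berenstein, Chari, Khoroshkin and Loktev [BBCKL] proved BGG reciprocity for $\mathfrak{sl}_N[t]$, and Chari–Ion [CI] treated other types. The proof in [BBCKL] needs the Chari–Loktev theorem on Weyl modules [CL], Demazure characters and Macdonald polynomial identities. Feigin, Khoroshkin and Makedonskyi [FKM] transfer the result to $A$.
* **Inside the category of $A$-modules.** The most direct proof is that of [K3]. Its inputs include the Garsia–Procesi filtration and character formula [GP], Hall–Littlewood orthogonality, and an $\operatorname{ext}^1$-vanishing theorem from [K1]. It then uses growth estimates for Hilbert series and an inductive analysis of induced modules.

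### What is new

The new contribution is the proof, which uses none of the results just listed. It does not need the graded character of $K_\lambda$, its socle, or any $q$-identity.

We define a module by explicit relations. A matrix factorization (Lemma 1) and a filtration by the last letter of a word (Lemma 2) show that it has $d_\lambda$ generators over a commutative algebra. We then map it to an absolutely simple module $M$ of dimension $d_\lambda$ over a field of rational functions. Counting dimensions in $M$ proves (1) and (2). Counting dimensions in $\operatorname{End}M$ proves (4), and (3) follows formally.

Several ingredients have antecedents.

* The relations are a polynomial version of the column-tabloid presentation of Specht modules [F, §7.4], written in a sign twist of the tensor space of [FKM].
* Lemma 1 is a form of Garland's identity [G], as used by Chari–Pressley [CP].
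* The recursion in Lemma 2 parallels that of [GP], and both [GP] and [CL] compare a spanning set with a generic fibre.
* The module $M$ is a generic version of the module $\widetilde K_\lambda^+$ of [K3].
* Sections 4 and 5 follow the usual pattern for cell ideals and highest weight categories [KX, Kl].

### Standard facts

Conjugation of partitions reverses dominance. For Young subgroups $W_\lambda$, we use the triangularity in Young's rule [F, Chapter 7]:

$$
\operatorname{Ind}_{W_\lambda}^W\mathrm{triv}\cong L_\lambda\oplus\bigoplus_{\mu>\lambda}L_\mu^{\oplus *},
\qquad
\operatorname{Ind}_{W_{\lambda'}}^W\mathrm{sgn}\cong L_\lambda\oplus\bigoplus_{\mu<\lambda}L_\mu^{\oplus *}.
\tag{Y}
$$

The multiplicities $*$ play no role.

## 2. A module with few generators

Let $V$ be a vector space with basis $v_1,v_2,\dots$, and put

$$T=V[x_1]\otimes\cdots\otimes V[x_n].$$

This is a free $R$-module. It has a degree zero basis $[w]=v_{w(1)}\otimes\cdots\otimes v_{w(n)}$ indexed by the words $w:\{1,\dots,n\}\to\mathbb Z_{>0}$. Make it an $A$-module by

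$$\sigma(p[w])=\operatorname{sgn}(\sigma)\,\sigma(p)\,[w\sigma^{-1}]\qquad(\sigma\in W,\ p\in R).$$

The *content* of $w$ is the sequence $c=(c_1,c_2,\dots)$ with $c_j=|w^{-1}(j)|$. We have $T=\bigoplus_cT_c$, where $T_c$ is the $R$-span of the words of content $c$. Write $\mathbf 1_j$ for the $j$-th unit sequence.

Let $E_j^{(a)}$ act on the $a$-th tensor factor, sending $v_j$ to $v_{j+1}$ and the other $v_i$ to zero. For $j\ge1$, $r\ge0$ and an indeterminate $u$, define $R$-linear operators

$$
F_{j,r}=\sum_{a=1}^nx_a^rE_j^{(a)},
\qquad
G_j(u)[w]=\prod_{a:\,w(a)=j}(u-x_a)\,[w].
$$

They commute with $A$. The submodule $U=\sum_{j,r}F_{j,r}T$ is the direct sum of its intersections with the $T_c$. Put

$$D_c=T_c/(U\cap T_c).$$

The power sum operators $H_{i,s}[w]=\sum_{w(a)=i}x_a^s[w]$ preserve $U$, because

$$[H_{i,s},F_{j,r}]=(\delta_{i,j+1}-\delta_{i,j})F_{j,r+s}.$$

By Newton's identities, the coefficients of the $G_j(u)$ therefore act on $D_c$. Let $B_c\subset\operatorname{end}_A(D_c)$ be the commutative graded algebra they generate. On $D_c$ the polynomial $G_j(u)$ is monic of degree $c_j$, so we can form

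$$f_j(u)=\frac{G_j(u)}{G_{j+1}(u)}=u^{c_j-c_{j+1}}+\text{lower terms}\ \in B_c((u^{-1})).$$

**Lemma 1.** *Each $f_j(u)$ is a polynomial in $u$. In particular, $D_c=0$ unless $c$ is a partition.*

*Proof.* Let a $2\times2$ matrix $g(t)$ over $\mathbb C[t]((u^{-1}))$ act on the span of $v_j,v_{j+1}$, fixing the other $v_i$. Then $\rho(g)=g(x_1)\otimes\cdots\otimes g(x_n)$ acts on $T((u^{-1}))$, and $\rho$ is multiplicative. Consider the factorization

$$
\underbrace{\begin{pmatrix}u-t&-1\\1&0\end{pmatrix}}_{X}
=
\underbrace{\begin{pmatrix}1&0\\(u-t)^{-1}&1\end{pmatrix}}_{Y}\;
\underbrace{\begin{pmatrix}u-t&-1\\0&(u-t)^{-1}\end{pmatrix}}_{Z}.
$$

Let $\pi:T\to D_c$ be the projection, which kills $U$ and all contents other than $c$. The operators $E_j^{(1)},\dots,E_j^{(n)}$ commute and square to zero. Hence

$$\rho(Y)=\prod_a\Big(1+\frac{E_j^{(a)}}{u-x_a}\Big)=\exp\Big(\sum_{r\ge0}u^{-r-1}F_{j,r}\Big),$$

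so $\pi\rho(Y)=\pi$. For $z\in T_c$, the vector $\rho(Z)z$ equals $G_j(u)G_{j+1}(u)^{-1}z$ plus terms with more than $c_j$ letters $j$. Therefore

$$f_j(u)\,\pi(z)=\pi\rho(Z)z=\pi\rho(X)z.$$

The right side is a polynomial in $u$, because the entries of $X$ are. This proves the first claim. If $c_j<c_{j+1}$, the identity of $D_c$ is the coefficient of a negative power of $u$ in $f_j(u)$, so $D_c=0$. ∎

**Lemma 2.** *If $c=\lambda'$, then $D_c$ is generated over $B_c$ by $d_\lambda$ homogeneous elements.*

*Proof.* We use induction on $n$, the case $n=0$ being trivial. A superscript $\circ$ marks objects built from words of length $n-1$.

Let $D^j\subset D_c$ be the image of the $R$-span of the words whose last letter is at least $j$. This is a finite decreasing filtration of $D_c$ by $B_c[x_n]$-submodules. Put $Q_j=D^j/D^{j+1}$. If $c_j=0$ then $Q_j=0$, so assume $c_j>0$ and put $c^\circ=c-\mathbf 1_j$.

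For $z\in T^\circ$ we have

$$F_{i,r}(z\otimes v_j)=(F_{i,r}^\circ z)\otimes v_j+\delta_{i,j}\,x_n^r\,z\otimes v_{j+1}.$$

Hence $z\mapsto z\otimes v_j$ induces a graded $\mathbb C[x_n]$-linear surjection

$$\theta:D_{c^\circ}[x_n]\longrightarrow Q_j .$$

If $m_j=c_j-c_{j+1}$ is zero, then $c^\circ$ is not a partition, and $Q_j=0$ by Lemma 1.

Suppose $m_j>0$. Then $c^\circ=\mu'$, where $\mu$ is obtained from $\lambda$ by removing a box from a row of length $j$. Thus $d_\mu=jd_\lambda/n$. By the definition of $G_i$,

$$G_i(u)\,\theta=(u-x_n)^{\delta_{i,j}}\,\theta\,G_i^\circ(u). \tag{2.1}$$

This identity has two consequences.

* Divide by $(u-x_n)^{\delta_{i,j}}$ and expand in $u^{-1}$. We see that for each $b^\circ\in B_{c^\circ}$ there is $b\in B_c[x_n]$ with $\theta b^\circ=b\theta$. By induction, $Q_j$ is generated over $B_c[x_n]$ by $d_\mu$ homogeneous elements.
* The cases $i=j$ and $i=j+1$ give $f_j(u)\theta=(u-x_n)\theta f_j^\circ(u)$. By Lemma 1, both $f_j$ and $f_j^\circ$ are polynomials, so we may set $u=x_n$. This gives $f_j(x_n)Q_j=0$.

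Since $f_j$ is monic of degree $m_j$, the products of the $d_\mu$ generators with $1,x_n,\dots,x_n^{m_j-1}$ generate $Q_j$ over $B_c$. Lifting them to $D_c$ for all $j$ gives $\sum_jm_j\,jd_\lambda/n=d_\lambda$ homogeneous generators. ∎

## 3. Proof of (1) and (2)

For a set $\Omega$ of partitions of $n$, put $J_\Omega=\sum_{\mu\in\Omega}Ae_\mu A$. This ideal is graded and $\dagger$-stable. For a graded module $N$, the submodule $J_\Omega N$ is the sum of the images of all maps $P_\mu\to N$ with $\mu\in\Omega$.

Fix $\lambda$, and write $c=\lambda'$ and $d=d_\lambda$. Fix any $\Omega$ with

$$\{\mu:\mu<\lambda\}\subset\Omega\subset\{\mu:\mu\not\ge\lambda\}, \tag{3.1}$$

and put $J=J_\Omega$ and $\bar A=A/J$.

Number the boxes of $\lambda$ by $1,\dots,n$. Let $\mathsf{row}(a)$ and $\mathsf{col}(a)$ be the row and column of box $a$. Let $C\subset W$ be the group preserving each column, and put

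$$\epsilon=|C|^{-1}\sum_{\sigma\in C}\operatorname{sgn}(\sigma)\sigma .$$

This idempotent is fixed by $\dagger$. The word $\mathsf{col}$ has content $c$, and $[\mathsf{col}]\mapsto\epsilon$ identifies $T_c$ with $A\epsilon$. By (Y), $T_c$ is the direct sum of $P_\lambda$ and modules $P_\mu$ with $\mu<\lambda$.

The submodule $U\cap T_c$ is a sum of images of modules $T_{\tilde c}$, where $\tilde c=c+\mathbf 1_j-\mathbf 1_{j+1}$. The decreasing rearrangement of $\tilde c$ strictly dominates $c$. So, again by (Y), $T_{\tilde c}$ is a sum of modules $P_\mu$ with $\mu<\lambda$. Hence $U\cap T_c\subset JT_c$, and we obtain a graded surjection

$$D_c\longrightarrow T_c/JT_c=\bar A\epsilon\cong P_\lambda/JP_\lambda. \tag{3.2}$$

**The module $M$.** Let $\ell=c_1$ and $\mathbb F=\mathbb C(y_1,\dots,y_\ell)$. Let $M$ be the $\mathbb F$-vector space whose basis consists of the maps $\tau:\{1,\dots,n\}\to\{1,\dots,\ell\}$ with $|\tau^{-1}(i)|=\lambda_i$. It has dimension $d$. The algebra $A$ acts $\mathbb F$-linearly by

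$$\sigma\cdot\tau=\tau\sigma^{-1},\qquad x_a\cdot\tau=y_{\tau(a)}\tau .$$

We need two properties.

**(M1)** *The image of $A$ spans $\operatorname{End}_{\mathbb F}M$ over $\mathbb F$.*

Distinct basis vectors have distinct joint eigenvalues under the $x_a$. Interpolation therefore gives all diagonal matrix units. Since $W$ permutes the basis transitively, we get all matrix units.

**(M2)** *We have $JM=0$ and $\epsilon M=\mathbb F\eta$, where $\eta=\epsilon\cdot\mathsf{row}\ne0$.*

As a $W$-module, $M$ is $\mathbb F\otimes\operatorname{Ind}_{W_\lambda}^W\mathrm{triv}$. So (Y) gives $JM=0$ and $\dim_{\mathbb F}\epsilon M=1$. Finally, $\eta\neq0$ because $\mathsf{row}$ has trivial stabilizer in $C$.

Compose (3.2) with the map $\bar A\epsilon\to M$, $h\mapsto h\eta$. This gives an $A$-linear map

$$\phi:D_c\to M,\qquad \phi([\mathsf{col}])=\eta.$$

**Proposition 3.** *The ring $B_c$ is a polynomial ring, with generators of the degrees stated in (1). The module $D_c$ is free of rank $d$ over $B_c$, the map (3.2) is an isomorphism, and $\operatorname{end}_A(D_c)=B_c$.*

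*Proof.* The polynomial $\prod_{\mathsf{col}(a)=j}(u-x_a)$ commutes with $\epsilon$, so it acts on $\eta$ by $\prod_{i\le c_j}(u-y_i)$. Since $[\mathsf{col}]$ generates $D_c$ over $A$, it follows that

$$\phi\, G_j(u)=\prod_{i\le c_j}(u-y_i)\,\phi .$$

As $\phi\ne0$, there is thus an algebra homomorphism $\chi:B_c\to\mathbb F$ with $\phi(bz)=\chi(b)\phi(z)$ for all $b\in B_c$ and $z\in D_c$. It satisfies

$$\chi(f_j(u))=\prod_{i:\,\lambda_i=j}(u-y_i).$$

The non-leading coefficients of the polynomials $f_j$ generate $B_c$, because $G_j=f_jf_{j+1}\cdots$. Up to sign, $\chi$ sends them to the elementary symmetric polynomials in disjoint sets of variables, which are algebraically independent. So $B_c$ is the polynomial ring on these coefficients, and $\chi$ is injective. The coefficients coming from $f_j$ have degrees $1,\dots,m_j$.

Let $z_1,\dots,z_d$ be the generators from Lemma 2. By (M1), $\phi(D_c)=A\eta$ spans $M$ over $\mathbb F$. Hence the $d$ vectors $\phi(z_i)$ span $M$, and so form a basis. If $\phi(\sum b_iz_i)=0$, then every $\chi(b_i)$ vanishes, and so does every $b_i$. Thus the $z_i$ form a $B_c$-basis of $D_c$, and $\phi$ is injective. Since $\phi$ factors through (3.2), that surjection is an isomorphism.

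Finally, let $\psi\in\operatorname{end}_A(D_c)$. Then $\phi\psi([\mathsf{col}])\in\epsilon M=\mathbb F\eta$, so $\phi\psi=\gamma\phi$ for some $\gamma\in\mathbb F$. Write $\psi(z_1)=\sum b_iz_i$. Applying $\phi$ gives $\gamma=\chi(b_1)$. Since $\phi$ is injective, $\psi=b_1$. ∎

Taking $\Omega=\{\mu:\mu\not\ge\lambda\}$ gives $D_c\cong\widetilde K_\lambda$. But $D_c$ does not depend on $\Omega$. So for *every* $\Omega$ satisfying (3.1),

$$\widetilde K_\lambda\cong P_\lambda/JP_\lambda\cong\bar A\epsilon,\qquad B=B_c=\epsilon\bar A\epsilon, \tag{3.3}$$

where $\epsilon\bar A\epsilon$ acts by right multiplication.

Every map $P_\lambda\to\widetilde K_\lambda$ kills $JP_\lambda$. Hence $\hom_A(P_\lambda,\widetilde K_\lambda)=B$, and the definition of $K_\lambda$ gives

$$K_\lambda=\widetilde K_\lambda/B_{>0}\widetilde K_\lambda,\qquad [K_\lambda:L_\lambda]_q=1 . \tag{3.4}$$

This proves (1) and (2).

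## 4. Proof of (4)

Keep the notation of Section 3.

**Proposition 4.** *Multiplication $\bar A\epsilon\otimes_B\epsilon\bar A\to\bar A\epsilon\bar A$ is an isomorphism of graded bimodules.*

*Proof.* Only injectivity needs proof. The $z_i$ form a basis of the right $B$-module $\bar A\epsilon$, so the $z_i^\dagger$ form a basis of the left $B$-module $\epsilon\bar A$. Every tensor therefore has the form $\sum_{i,k}z_ib_{ik}\otimes z_k^\dagger$ with $b_{ik}\in B$.

We have $z_k^\dagger M\subset\epsilon M=\mathbb F\eta$, and $b\eta=\chi(b)\eta$ for $b\in B$. So the image of this tensor acts on $M$ as

$$\sum_{i,k}\chi(b_{ik})\,z_iz_k^\dagger. \tag{4.1}$$

By (M1), the $\mathbb F$-span of the image of $\bar A\epsilon\bar A$ is a two-sided ideal of $\operatorname{End}_{\mathbb F}M$. It is nonzero by (M2), so it is the whole matrix algebra. Thus the $d^2$ operators $z_iz_k^\dagger$ span a space of dimension $d^2$, and are linearly independent. If (4.1) vanishes, then all $\chi(b_{ik})$ vanish, and hence so do all $b_{ik}$. ∎

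List the partitions of $n$ as $\lambda^1,\dots,\lambda^p$ so that $\lambda^i<\lambda^k$ implies $i<k$. Put $J_k=J_{\{\lambda^1,\dots,\lambda^k\}}$, so that

$$0=J_0\subset J_1\subset\dots\subset J_p=A.$$

For $\lambda=\lambda^k$, the set $\Omega=\{\lambda^1,\dots,\lambda^{k-1}\}$ satisfies (3.1), and $J_k/J_{k-1}=\bar A\epsilon\bar A$ by (Y). Multiply the isomorphism of Proposition 4 on the right by $e_\nu$. By (3.3), this gives

$$J_kP_\nu/J_{k-1}P_\nu\cong\widetilde K_\lambda\otimes_B\epsilon\bar Ae_\nu .$$

The $B$-module $\epsilon\bar Ae_\nu$ is a graded direct summand of the finite free module $\epsilon\bar A$. It is therefore graded free, by the graded Nakayama lemma. Applying $\dagger$ shows that its graded rank equals that of $e_\nu\bar A\epsilon=e_\nu\widetilde K_\lambda$. By (3.4), this rank is $[K_\lambda:L_\nu]_q$.

Thus $P_\nu$ has a finite filtration with $(P_\nu:\widetilde K_\lambda)_q=[K_\lambda:L_\nu]_q$. These multiplicities do not depend on the filtration, since the matrix $([\widetilde K_\lambda:L_\mu]_q)$ is triangular with nonzero diagonal. This proves (4).

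If $\nu=\lambda^k$, then $J_{k-1}P_\nu$ is the kernel of $P_\nu\to\widetilde K_\nu$, by (3.3). Also, $[K_\lambda:L_\nu]_q\ne0$ forces $\lambda\le\nu$. So we have also proved:

**(F)** *The kernel of $P_\nu\to\widetilde K_\nu$ has a finite filtration by shifts of modules $\widetilde K_\lambda$ with $\lambda<\nu$.*

## 5. Proof of (3)

We compute $\operatorname{ext}$ in the category of all graded modules. Since $A$ is Noetherian, this does not change its value on finitely generated ones.

**Lemma 5.** *Let $N$ be a graded module with $e_\nu N=0$ for all $\nu<\lambda$. Then $\hom_A(\widetilde K_\lambda,N)=e_\lambda N$, and $\operatorname{ext}^i_A(\widetilde K_\lambda,N)=0$ for $i>0$.*

*Proof.* By induction on the dominance order, $\operatorname{ext}^\bullet_A(\widetilde K_\nu,N)=0$ for all $\nu<\lambda$. By (F), the same vanishing holds for the kernel of $P_\lambda\to\widetilde K_\lambda$. Hence $\operatorname{ext}^\bullet_A(\widetilde K_\lambda,N)\cong\operatorname{ext}^\bullet_A(P_\lambda,N)$. ∎

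**Case $\mu\not<\lambda$.** Only $L_\nu$ with $\nu\ge\mu$ occur in $K_\mu^*$, so Lemma 5 applies to $N=K_\mu^*$. The higher ext groups vanish, and $\hom_A(\widetilde K_\lambda,K_\mu^*)=(e_\lambda K_\mu)^*$. If $\mu=\lambda$, this is $\mathbb C$ in degree zero, by (3.4). Otherwise $\lambda\not\ge\mu$, and it is zero.

**Case $\mu<\lambda$.** No $L_\nu$ with $\nu\le\mu$ occurs in $\widetilde K_\lambda^*$. So Lemma 5 gives $\operatorname{ext}^\bullet_A(\widetilde K_\mu,\widetilde K_\lambda^*)=0$. By (1) and (2), the Koszul complex on the generators of $\operatorname{end}_A(\widetilde K_\mu)$ is a finite resolution of $K_\mu$ by finite sums of shifts of $\widetilde K_\mu$. Hence

$$\operatorname{ext}^\bullet_A(K_\mu,\widetilde K_\lambda^*)=0.$$

Write $N^\dagger$ for $N$ viewed as a right module through $\dagger$. Tensor–hom adjunction and the symmetry of Tor give

$$
\operatorname{ext}^i_A(\widetilde K_\lambda,K_\mu^*)
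\cong\operatorname{Tor}_i^A(K_\mu^\dagger,\widetilde K_\lambda)^*
\cong\operatorname{Tor}_i^A(\widetilde K_\lambda^\dagger,K_\mu)^*
\cong\operatorname{ext}^i_A(K_\mu,\widetilde K_\lambda^*)=0 .
$$

This proves (3) and completes the proof of the theorem. ∎

## 6. A by-product: an explicit basis

Call $w$ a *lattice word* if the content of each of its prefixes is a partition. Put

$$s_a(w)=\#\{k\le a:w(k)=w(a)\}-\#\{k\le a:w(k)=w(a)+1\}.$$

The induction in Lemma 2 produces exactly the generators

$$x_1^{r_1}\cdots x_n^{r_n}[w],\qquad w\text{ a lattice word of content }\lambda',\quad 0\le r_a<s_a(w).$$

By Proposition 3 and (3.4), they form a basis of $\widetilde K_\lambda$ over $B$ and a basis of $K_\lambda$ over $\mathbb C$. For $\lambda=(1^n)$ this is Artin's basis of the coinvariant algebra. For $\lambda=(2,1)$ it is $[112]$, $[121]$, $x_2[112]$.
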